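\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}[1]{{\bf Proof#1.} }{$\Box$\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jk}{\langle k\rangle}

\numberwithin{equation}{section}

\begin{document}

\centerline{\Large Global regularity and unbounded growth for the}
\smallskip
\centerline{\Large Navier-Stokes-Coriolis system with slowly decaying data}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The 3D Navier-Stokes equations with the Coriolis force are shown to have a global smooth solution for every solenoidal initial velocity in $L^p(\R^3)$, $3<p<36/11$, as soon as $|\Omega|\geq C\|u_0\|_{L^p}^{2p/(p-3)}$. Such data may decay more slowly than $1/|x|$ and may oscillate in an arbitrary way. Cannone's small data theorem in $\dot B^{3/p-1}_{p,\infty}$ is proved for $3<p<24/7$, uniformly in $\Omega$ and with no additional condition on low frequencies. Although they never become singular, these solutions are generically unbounded as $t\to\infty$, and the optimal exponent of their growth is found. In particular the decay estimate of Koch and Tataru fails for every $\Omega\neq0$.

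\section{Introduction}

We study the Cauchy problem for a viscous incompressible fluid in a rotating frame:
\begin{equation}\label{NSC}
u_t-\Delta u+\Omega e_3\times u+u\cdot\nabla u+\nabla\pi=0,\quad \mathrm{div~}u=0,\quad u(0)=u_0\quad\mathrm{in~}\R^3.
\end{equation}
The unknowns are the velocity $u$ and the pressure $\pi$. The frame rotates about $e_3=(0,0,1)$ with angular velocity $\Omega/2$, and the viscosity equals one. If $u$ solves (\ref{NSC}), then $\lambda u(\lambda^2t,\lambda x)$ solves the same system with the parameter $\lambda^2\Omega$.

Rotation makes the fluid carry inertial waves. They remove the energy of a localized disturbance, and this is the stabilizing effect of the Coriolis force. Large-scale flows, however, are not localized. If the initial velocity decays slowly, the same waves can collect energy from a very large region and bring it to one point. It is then not clear whether rotation helps or harms.

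Let us recall what is known. Global regularity under fast rotation was proved by Babin, Mahalov and Nicolaenko \cite{BMN} for periodic data, and by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} for $H^{1/2}(\R^3)$ perturbations of plane flows. Iwabuchi and Takada \cite{IT1} and Koh, Lee and Takada \cite{KLT} gave an explicit threshold for $\Omega$ in terms of the $\dot H^s$ norm, $1/2<s<9/10$. See \cite{Yo} for a recent account and for the decay of these solutions. Small data theorems which are uniform in $\Omega$ are due to Hieber and Shibata \cite{HS} in $H^{1/2}$, to Giga, Inui, Mahalov and Saal \cite{GIMS} for Fourier transforms of measures, and to Konieczny and Yoneda \cite{KY} and Iwabuchi and Takada \cite{IT2} in Fourier-Besov spaces. The paper \cite{KY} also treats large stationary forces, by means of a norm which depends on $\Omega$.

All these norms see only the modulus of the Fourier transform, so inertial waves preserve them. On the other hand, the classical theory for $\Omega=0$ is set in $L^3$ (Kato \cite{Kato}), in $\dot B^{3/p-1}_{p,\infty}$ with $p>3$ (Cannone \cite{Can}) and in $BMO^{-1}$ (Koch and Tataru \cite{KoT}). On these spaces the Stokes-Coriolis semigroup is not uniformly bounded. Chen, Miao and Zhang \cite{CMZ} asked for the counterparts of the theorems of Kato and Cannone. They obtained one in hybrid spaces, where the high frequencies are measured in $L^p$, $2\leq p\leq4$, and the low frequencies in $L^2$. Hybrid Besov spaces are also the setting of the recent paper \cite{GSY}. We know of no earlier global result for $\Omega\neq0$ which assumes only that $u_0$ is small in $L^p$ or in $\dot B^{3/p-1}_{p,\infty}$ with some $p>3$.

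The main result of this paper is such a theorem. The passage beyond $p=3$ changes the nature of the problem. Heuristically, a wave of frequency $k$ travels the distance $|\Omega|/k^3$ before viscosity damps it. If the energy contained in a ball of this radius is focused into one wavelength, the resulting velocity stays bounded as $k\to0$ when $p=3$, and tends to infinity when $p>3$. We prove that generic solutions of (\ref{NSC}) do grow in this way. So they lie outside every class of solutions which stay bounded for large times, and the transport of short waves by the large velocity has to be controlled without treating it as a perturbation.

The proof joins three arguments. First, as in Calder\'on \cite{Cal}, we split the solution into a part of infinite energy, here the linear evolution, and a part of finite energy. Second, we bound the linear evolution of $L^p$ data on cubes whose side is the distance travelled by the waves. Such a localization is usual in the theory of local smoothing, see for instance \cite{RS}. We use it together with a decomposition near horizontal and vertical frequencies, similar to that in \cite{GPW}. Third, the part of finite energy is estimated by local energy inequalities, in which the transport term cancels. We couple them with Strichartz estimates on short time intervals, an idea which comes from quasilinear dispersive equations \cite{BC,KTz}. In our case viscosity compensates exactly for the derivatives lost in this way (Lemma \ref{short}).

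\subsection{Preliminaries}

The letters $k,l$ denote dyadic numbers, $k,l\in2^{\mathbb Z}$, and $\jk=\max(1,k)$. We fix a smooth radial $\varphi$ with $0\leq\varphi\leq1$, supported in $\{\frac34\leq|\xi|\leq\frac83\}$, such that $\sum_k\varphi(\xi/k)=1$ for $\xi\neq0$. We write
$$f_k=\Delta_kf=\varphi(D/k)f,\qquad \cC_k=\{k/2\leq|\xi|\leq3k\},\qquad \xi_h=(\xi_1,\xi_2).$$
The spectrum of a function is the support of its Fourier transform in $x$. The Leray projection is $\PP$, and $\|\cdot\|_r$ is the norm of $L^r(\R^3)$.

\medskip
{\bf The linear flow.} Put $\omega(\xi)=\xi_3/|\xi|$ and $n=\xi/|\xi|$. Let $\cR$ be the Fourier multiplier with the symbol
$$\cR(\xi)w=\omega(\xi)\big(n\times w+i(n\cdot w)n\big).$$
On solenoidal fields $\cR=\PP(e_3\times\cdot)$. The second term is added so that the estimates below hold for all vector fields. The operator $\cR$ is skew-adjoint and preserves real fields. Moreover $\cR(\xi)=i\omega(\xi)(\Pi_+(\xi)-\Pi_-(\xi))$, where $\Pi_\pm$ are complementary orthogonal projections, smooth and homogeneous of degree zero. We set
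$$U(t)=e^{-t\cR}=\sum_\pm e^{\mp it\omega(D)}\Pi_\pm(D),\qquad \cG(t)=e^{t\Delta}U(\Omega t).$$
A mild solution of (\ref{NSC}) is a solution of
\begin{equation}\label{mild}
u(t)=\cG(t)u_0-\int_0^t\cG(t-s)\PP\,\mathrm{div}(u\otimes u)(s)\,ds.
\end{equation}
A direct computation gives
\begin{equation}\label{hess}
\det\nabla^2\omega(\xi)=|\xi_h|^2\xi_3|\xi|^{-9}.
\end{equation}

If $f$ has spectrum in $\cC_k$, then $\|U(t)f\|_\infty\lesssim k^3(1+|t|)^{-1}\|f\|_1$, see \cite[Lemma 2.2]{KLT}. By \cite{KeT} this implies the following Strichartz estimate. Let $I$ be an interval, $t_0\in I$, $M>0$, and let $f\in C(I;L^2)$ have spectrum in $\cC_k$ and solve $f_t+M\cR f=g+\tilde g$. If $\frac1q+\frac1r=\frac1{\tilde q}+\frac1{\tilde r}=\frac12$ and $q,\tilde q>2$, then
\begin{equation}\label{Str}
\|f\|_{L^qL^r}\lesssim\Big(\frac{k^3}M\Big)^{1/q}\Big(\|f(t_0)\|_2+\|g\|_{L^1L^2}+\Big(\frac{k^3}M\Big)^{1/\tilde q}\|\tilde g\|_{L^{\tilde q'}L^{\tilde r'}}\Big).
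\end{equation}
Here and below $L^aL^r=L^a(I;L^r(\R^3))$.

\medskip
{\bf Localized norms.} For $\rho>0$ let $Q$ run over the cubes $\rho(j+[0,1)^3)$, $j\in\mathbb Z^3$, and put
$$\|f\|_{\ell^q_\rho L^aL^r}=\Big(\sum_Q\|f\|^q_{L^a(I;L^r(Q))}\Big)^{1/q},$$
with a supremum if $q=\infty$. H\"older's inequality holds in all three exponents. Translations in $x$ are bounded on these spaces by an absolute constant. Hence convolution with a kernel $K$ has norm at most $C\|K\|_1$.

Let $a\leq r$. By Minkowski's inequality,
\begin{equation}\label{Mink}
\|f\|_{\ell^r_\rho L^aL^r}\leq\|f\|_{L^aL^r}\leq\|f\|_{\ell^a_\rho L^aL^r}.
\end{equation}
Applying this in each cube of side $N\rho$, $N\in\mathbb N$, we get
\begin{align}
\|f\|_{\ell^q_{N\rho}L^aL^r}&\leq N^{3/a-3/q}\|f\|_{\ell^q_\rho L^aL^r}&&\textrm{if }q\geq a,\label{up}\\
\|f\|_{\ell^q_\rho L^aL^r}&\leq\|f\|_{\ell^q_{N\rho}L^aL^r}&&\textrm{if }q\geq r.\label{down}
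\end{align}

\section{Main results}

We first state the existence theorem and its consequences in the classical spaces. Then we describe the growth of the solutions.

\subsection{Global regularity}

As in \cite{KY}, small data and fast rotation are treated at once by a norm which depends on $\Omega$.

\begin{Definition}
For $p>3$ and $\sigma\geq0$, the space $\cB^{p,\sigma}_\Omega$ consists of the real solenoidal fields $f\in\mathcal S'$ such that $f=\sum_kf_k$ in $\mathcal S'$ and
$$\|f\|_{\cB^{p,\sigma}_\Omega}=\sup_k\;k^{3/p-1}\Big(1+\frac{|\Omega|}{k^2}\Big)^{-\sigma}\|f_k\|_p<\infty.$$
\end{Definition}

For $\sigma=0$ this is the norm of $\dot B^{3/p-1}_{p,\infty}$. For $\sigma>0$ it is weaker at low frequencies.

\begin{Theorem}\label{Main}
Let $p>3$ and $\sigma\geq0$ satisfy
\begin{equation}\label{theta}
\theta:=1-\frac3p+\sigma<\frac18.
\end{equation}
There are $\varepsilon,\eta,C>0$, depending only on $p$ and $\sigma$, with the following property. If $\Omega\neq0$ and $\|u_0\|_{\cB^{p,\sigma}_\Omega}\leq\varepsilon$, then (\ref{NSC}) has a unique global mild solution $u$. It is smooth on $(0,\infty)\times\R^3$, and for $|\Omega|t\geq1$
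\begin{align}
\|u(t)-\cG(t)u_0\|_\infty&\leq C|\Omega|^{1/2}(|\Omega|t)^{-\eta},\label{close}\\
\|u(t)\|_\infty&\leq C|\Omega|^{1/2}(|\Omega|t)^{\theta}.\label{upper}
\end{align}
\end{Theorem}

{\bf Note:} Uniqueness is meant in the usual class of Kato. It consists of the mild solutions $u\in C((0,\infty);L^4)$ with $\limsup_{t\to0}t^{1/8}\|u(t)\|_4\leq\varepsilon_*$, where $\varepsilon_*$ is an absolute constant.

\begin{Proposition}\label{Cor}
Let $u_0$ be solenoidal. Problem (\ref{NSC}) has a unique global solution, smooth for $t>0$, in each of the following cases:
\begin{itemize}
\item[(a)] $3<p<36/11$, $u_0\in L^p$ and $|\Omega|\geq C_p\|u_0\|_p^{2p/(p-3)}$;
\item[(b)] $3<p<24/7$, $\|u_0\|_{\dot B^{3/p-1}_{p,\infty}}\leq\varepsilon_p$ and $\Omega\in\R$ is arbitrary;
\item[(c)] $3<p<24/7$, $q<\infty$, $u_0\in\dot B^{3/p-1}_{p,q}$ and $|\Omega|\geq\Omega_0(u_0)$.
\end{itemize}
\end{Proposition}

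\begin{Proof}{ of the Proposition}
In (a) take $\sigma=\frac12(1-\frac3p)$. Then $\theta=\frac32(1-\frac3p)<\frac18$ and $\|u_0\|_{\cB^{p,\sigma}_\Omega}\lesssim|\Omega|^{-\sigma}\|u_0\|_p$. In (b) take $\sigma=0$; the case $\Omega=0$ is the theorem of \cite{Can}. In (c) take any $\sigma>0$ allowed by (\ref{theta}). The sequence $k^{3/p-1}\|\Delta_ku_0\|_p$ is bounded and tends to zero as $k\to\infty$. Therefore $\|u_0\|_{\cB^{p,\sigma}_\Omega}\to0$ as $|\Omega|\to\infty$.
\end{Proof}

{\bf Remark 1:} Case (a) covers every solenoidal field with $|u_0(x)|\leq A(1+|x|)^{-\alpha}$ and $\alpha>11/12$. Nothing is assumed about its derivatives or its Fourier transform. For a fixed $\Omega\neq0$, case (a) is a small data theorem in $L^p$ with $p>3$. For $\Omega=0$ such a theorem would, by scaling, give global regularity for data of any size. Case (b) is the analogue of Cannone's theorem asked for in \cite{CMZ}. By embedding, (b) also applies to small data in $L^{3,\infty}$, and (c) to all data in $L^3$.

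\subsection{Growth of solutions}

The exponent $\theta$ in (\ref{upper}) cannot be lowered, and growth is the typical behavior.

\begin{Theorem}\label{Growth}
Let $\Omega\neq0$, and let $\mathcal E$ be the Banach space of real solenoidal fields in one of the following spaces:
\begin{itemize}
\item $L^p$ with $3<p<36/11$; in this case $\theta=\frac32(1-\frac3p)$,
\item $\dot B^{3/p-1}_{p,q}$ with $3<p<24/7$ and $1\leq q\leq\infty$; in this case $\theta=1-\frac3p$.
\end{itemize}
Let $\mathcal O\subset\mathcal E$ be an open ball about the origin on which case (a), respectively (b), of Proposition \ref{Cor} applies. Let $\gamma$ be any positive function with $\gamma(t)\to0$ as $t\to\infty$. Then for all $u_0$ in a dense $G_\delta$ subset of $\mathcal O$ the global solution satisfies
$$\limsup_{t\to\infty}\frac{\|u(t)\|_\infty}{\gamma(t)\,t^\theta}=\infty.$$
\end{Theorem}

{\bf Remark 2:} For $\Omega=0$, small data in $BMO^{-1}$ give $\|u(t)\|_\infty\lesssim t^{-1/2}$, see \cite{KoT}. Since $\dot B^{3/p-1}_{p,q}\subset BMO^{-1}$, for $\Omega\neq0$ there are arbitrarily small data in $BMO^{-1}$ whose solutions are not even bounded on $[1,\infty)\times\R^3$.

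\medskip
{\bf Remark 3:} The number $1/8$ in (\ref{theta}), and with it the exponents $36/11$ and $24/7$, is the limit of our estimates. We do not claim that it is optimal. Global regularity for larger $p$, and for small data in $BMO^{-1}$, remains open.

\section{Proofs of main results}

Throughout this section $p$ and $\sigma$ satisfy (\ref{theta}). In particular $p<4$ and $\sigma<1/8$. We define $\eta>0$ by
$$\theta=\tfrac18-2\eta.$$
The linear estimates which we use are proved in Section \ref{estimates}.

\subsection{Proof of Theorem \ref{Main}}

We advance from a time $T$ to the time $LT$, where $L$ is a fixed large number. After rescaling to the interval $[1,L]$, the Coriolis parameter becomes $M=\Omega T$. The difference between the solution and the linear evolution is measured in the norm
$$\|f\|_B=\|f\|_2+\sum_{k\geq1}k^4\|f_k\|_2,$$
which controls $\|f\|_4$ and $\|f\|_\infty$. The essential step is the following.

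\begin{Proposition}\label{step}
There are $L\in\{4,4^2,\dots\}$ and $M_0,C$ with the following property. Let $M\geq M_0$, $\|u_0\|_{\cB^{p,\sigma}_M}\leq1$ and $z(t)=e^{t\Delta}U(Mt)u_0$. Let $u=z+v$ solve the equations (\ref{NSC}) with $\Omega=M$ on $[1,\tau]$, where $\tau\leq L$ and $v\in C^1([1,\tau];H^j)$ for all $j$. If $\|v(1)\|_B\leq M^{1/2-\eta}$, then
\begin{equation}\label{step1}
\sup_{1\leq t\leq\tau}\|v(t)\|_B\leq CM^{1/2-\eta}.
\end{equation}
If moreover $\tau=L$, then
\begin{equation}\label{step2}
\|L^{1/2}v(L,L^{1/2}\,\cdot)\|_B\leq M^{1/2-\eta}.
\end{equation}
\end{Proposition}

Let us deduce the theorem. By scaling, and by the reflection $x_1\mapsto-x_1$, we may assume that $\Omega=1$. This changes the norm of $u_0$ by at most a fixed factor. Put $z=\cG(t)u_0$ and fix a power $T_0\geq M_0$ of $4$.

{\it Bounded times.} The operator $\cR$ is bounded on $L^r$ for $1<r<\infty$, so $\|U(t)\|_{L^r\to L^r}\leq e^{C_r|t|}$. On bounded time intervals $\cG(t)$ therefore obeys the same estimates between these spaces as the heat semigroup. By Bernstein's inequality and $\sigma<1/8$, for $t\leq T_0$ we have
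$$\|z(t)\|_4\leq C_{T_0}\varepsilon\sum_ke^{-ck^2t}k^{1/4}(1+k^{-2})^\sigma\leq C_{T_0}\varepsilon t^{-1/8}.$$
Also $\|\cG(t)\PP\,\mathrm{div}F\|_4\leq C_{T_0}t^{-7/8}\|F\|_2$. So the classical local theory \cite{Kato,Can} applies to (\ref{mild}) without change. For small $\varepsilon\leq1$ it gives a solution on $(0,T_0]$, unique in Kato's class, with
$$\|\nabla^ju(t)\|_4\leq C_{T_0}\varepsilon\,t^{-1/8-j/2},\qquad 0\leq j\leq5.$$
This solution extends to a maximal interval $(0,T^*)$, on which it is smooth and continuous in time with values in every $W^{j,4}$. If $T^*<\infty$, then $\|u(t)\|_4$ is unbounded as $t\to T^*$.

Put $v=u-z$. Since $u\otimes u\in C((0,T^*);H^j)$ and $\|u\otimes u\|_2\lesssim t^{-1/4}$ near $t=0$, formula (\ref{mild}) shows that $v\in C^1((0,T^*);H^j)$ for all $j$. It also gives $\|v(t)\|_{H^5}\leq C_{T_0}\varepsilon^2$ for $1\leq t\leq T_0$.

{\it Large times.} For $T=T_0L^n$, $n\geq0$, write $f^T(t,x)=T^{1/2}f(Tt,T^{1/2}x)$. Then $u^T=z^T+v^T$ solves (\ref{NSC}) with the parameter $M=T$. Since $T^{1/2}$ is dyadic, its initial value has norm at most $\varepsilon$ in $\cB^{p,\sigma}_M$. We claim that for all $n$
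\begin{equation}\label{induction}
T<T^*\quad\textrm{and}\quad\|v^T(1)\|_B\leq T^{1/2-\eta}.
\end{equation}
For $n=0$ this holds if $\varepsilon$ is small. Suppose it holds for some $T$. By (\ref{step1}), $\|v(t)\|_4$ is bounded on $[T,\min(LT,T^*))$. So is $\|z(t)\|_4$, and hence $T^*>LT$. Now (\ref{step2}) gives (\ref{induction}) for $LT$.

Thus $T^*=\infty$. By (\ref{step1}), for $T\leq t\leq LT$ we have $\|v(t)\|_\infty\lesssim T^{-1/2}T^{1/2-\eta}$, which is (\ref{close}). The last estimate of Lemma \ref{linear} gives $\|z(t)\|_\infty\lesssim T^{-1/2}T^{1/2+\theta}$ for the same $t$, and (\ref{upper}) follows. For $1\leq t\leq T_0$ both inequalities follow from the bounds of the local theory. $\Box$

\subsection{Proof of Proposition \ref{step}}

Implicit constants may depend on $p,\sigma,L$, but not on $M$ or $\tau$. The number $L$ is chosen in Step 5, and $M_0$ is chosen after it. We put
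$$D=M^{1/2-\eta},\qquad\mu=M^{-3\eta/4},\qquad m=M^{3/32},$$
and use the following spaces on $I=[1,\tau]$:
\begin{gather*}
W=\ell^4_ML^{8/3}L^4,\qquad Z=\ell^\infty_ML^{16/7}L^{16/3},\\
X=\ell^2_ML^{32/9}L^{32/13},\qquad X'=\ell^2_ML^{32/23}L^{32/19}.
\end{gather*}
H\"older's inequality gives
\begin{equation}\label{Holder}
\|fg\|_{X'}\leq\|f\|_Z\|g\|_X,\qquad\|fg\|_{L^1L^1}\leq\|f\|_{X'}\|g\|_X.
\end{equation}

We argue by continuity in $\tau$. Assume that
\begin{equation}\label{boot}
\|v\|_W\leq\mu M^{1/4},\qquad\|v\|_Z+\|\nabla v\|_Z\leq\mu m^2.
\end{equation}
By (\ref{Mink}) and the regularity of $v$, these norms depend continuously on $\tau$ and vanish for $\tau=1$. In Step 4 we improve (\ref{boot}) by a factor $1/2$, so that it holds on the whole interval. Lemma \ref{linear} and (\ref{boot}) give, for large $M$,
\begin{equation}\label{ubound}
\|u\|_W+\sum_k\jk^6\|z_k\|_W\lesssim\mu M^{1/4},\qquad\|u\|_Z+\|\nabla u\|_Z\lesssim\mu m^2.
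\end{equation}

\medskip
{\bf Step 1. The equation for $v_k$.} Let $P_k=\Delta_k\PP$. We write the equation $v_t-\Delta v+M\cR v=-\PP(u\cdot\nabla u)$ in the form
\begin{equation}\label{vk}
\partial_tv_k-\Delta v_k+M\cR v_k+b_k\cdot\nabla v_k=-F_k-H_k.
\end{equation}
For $k<32$ we take $b_k=F_k=0$ and $H_k=P_k\,\mathrm{div}(u\otimes u)$.

For $k\geq32$ put $f^\sharp=\sum_{l\geq k/16}f_l$ and $b_k=u-u^\sharp$. The field $b_k$ is solenoidal, and it is the convolution of $u$ with a kernel of bounded $L^1$ norm. Its spectrum lies in $\{|\xi|\leq k/12\}$, so $P_k(b_k\cdot\nabla b_k)=0$. We have
$$u\cdot\nabla u=b_k\cdot\nabla b_k+b_k\cdot\nabla u^\sharp+u^\sharp\cdot\nabla u,\qquad P_kv^\sharp=v_k.$$
Therefore (\ref{vk}) holds with
$$F_k=[P_k,b_k\cdot\nabla]v^\sharp+P_k(v^\sharp\cdot\nabla u),\qquad H_k=P_k(b_k\cdot\nabla z^\sharp+z^\sharp\cdot\nabla u).$$

At frequency $k$ we use cubes of side $\rho_k=M/\min(1,k)$. Define
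\begin{gather*}
d_k=\|v_k(1)\|_2,\qquad e_k=\|v_k\|_{\ell^2_{\rho_k}L^\infty L^2}+k\|v_k\|_{L^2L^2},\qquad h_k=\|H_k\|_{\ell^2_{\rho_k}L^1L^2},\\
x_k=m\|v_k\|_X,\qquad y_k=m^{-1}\|F_k\|_{X'}\qquad\textrm{for }k\geq1,
\end{gather*}
and $x_k=y_k=0$ for $k<1$. These quantities are finite, and so is $\sum_kk^4x_k$. This follows from the regularity of $v$, the Sobolev inequality on cubes, and the bound $\|f\|_{\ell^2_\rho L^\infty L^2}\lesssim\|f(1)\|_2+\|f_t\|_{L^2L^2}$.

For $k<32$, H\"older's inequality and (\ref{up}) give
$$h_k\lesssim k\|u\|^2_{\ell^4_{\rho_k}L^{8/3}L^4}\leq k(\rho_k/M)^{3/4}\|u\|_W^2.$$
For $k\geq32$ we write $H_k$ in divergence form and get $h_k\lesssim k\|u\|_W\|z^\sharp\|_W$. Since $\mu^2M^{1/2}=M^{-\eta/2}D$, it follows from (\ref{ubound}) that
\begin{equation}\label{hk}
h_k\lesssim\min(k^{1/4},k^{-5})\,M^{-\eta/2}D\qquad\textrm{for all }k.
\end{equation}

Let $K_k$ be the kernel of $P_k$. Then
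$$[P_k,b_k\cdot\nabla]v^\sharp(x)=\int K_k(y)\big((b_k(x-y)-b_k(x))\cdot\nabla\big)v^\sharp(x-y)\,dy.$$
Here $\|b_k(\cdot-y)-b_k\|_Z\lesssim|y|\|\nabla u\|_Z$ and $\int|y||K_k(y)|dy\lesssim1/k$. By (\ref{Holder}),
$$\|F_k\|_{X'}\lesssim\|\nabla u\|_Z\sum_{l\geq k/16}\frac lk\|v_l\|_X.$$
Only $l\geq2$ occur in this sum. Using (\ref{ubound}) and summing in $k$, we obtain
\begin{equation}\label{yk}
\sum_kk^4y_k\lesssim\mu\sum_kk^4x_k.
\end{equation}

\medskip
{\bf Step 2. Energy estimates.} Multiply (\ref{vk}) by $v_k$. The Coriolis and transport terms vanish, so
$$\frac d{dt}\|v_k\|_2^2+k^2\|v_k\|_2^2\leq2\int(|F_k|+|H_k|)|v_k|\,dx.$$
The integral over $I$ of the right-hand side is at most $r_k^2:=2(x_ky_k+e_kh_k)$. Hence
\begin{equation}\label{global}
\|v_k(t)\|_2\leq e^{-k^2(t-1)/2}d_k+r_k,\qquad\jk\|v_k\|_{L^2L^2}\lesssim d_k+r_k.
\end{equation}

We also need a local version. Fix a real Schwartz function $\chi$ with $\chi\geq1$ on $[0,1]^3$ and with spectrum in $\{|\xi|\leq1/8\}$. For $Q=\rho_k(j+[0,1)^3)$ put $\chi_Q(x)=\chi(x/\rho_k-j)$. Then $\chi_Qv_k$ has spectrum in $\cC_k$. By the decay of $\chi$, the norm $(\sum_Q\|\chi_Qf\|^2_{L^aL^r})^{1/2}$ is equivalent to $\|f\|_{\ell^2_{\rho_k}L^aL^r}$.

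On functions with spectrum in $\cC_k$, the operator $\cR$ is a convolution with a kernel $\tilde K_k$ such that $\int|y||\tilde K_k|dy\lesssim1/k$. Moreover $\sum_Q|\chi_Q(x-y)-\chi_Q(x)|^2\lesssim|y|^2/\rho_k^2$. Minkowski's inequality now gives
\begin{equation}\label{comm}
\Big(\sum_Q\|M[\cR,\chi_Q]v_k\|_2^2\Big)^{1/2}\lesssim\frac M{k\rho_k}\|v_k\|_2\leq\|v_k\|_2.
\end{equation}

Multiplying (\ref{vk}) by $\chi_Q^2v_k$, and using that $\cR$ is skew-adjoint, we find
\begin{multline*}
\frac12\frac d{dt}\|\chi_Qv_k\|_2^2\leq\big\||\nabla\chi_Q|v_k\big\|_2^2+\|M[\cR,\chi_Q]v_k\|_2\|\chi_Qv_k\|_2\\
+\int|\chi_Q\nabla\chi_Q||b_k||v_k|^2dx+\int\chi_Q^2(|F_k|+|H_k|)|v_k|\,dx.
\end{multline*}
We integrate in time, take the supremum over $t\in I$ for each $Q$, and sum over $Q$. By (\ref{Holder}) and (\ref{ubound}), $\iint|b_k||v_k|^2\lesssim\mu x_k^2$. Therefore
$$\|v_k\|^2_{\ell^2_{\rho_k}L^\infty L^2}\lesssim d_k^2+\|v_k\|^2_{L^2L^2}+\mu x_k^2+r_k^2.$$
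We combine this with (\ref{global}) and absorb the factor $e_k$ contained in $r_k^2$. The result is
\begin{equation}\label{ek}
e_k\lesssim d_k+h_k+\mu^{1/2}x_k+(x_ky_k)^{1/2}.
\end{equation}

\medskip
{\bf Step 3. The estimate in $X$.} We have $(\partial_t+M\cR)(\chi_Qv_k)=g_1^Q+g_2^Q+g_3^Q$, where
$$g_1^Q=-\chi_QH_k,\quad g_2^Q=\chi_Q\Delta v_k+M[\cR,\chi_Q]v_k,\quad g_3^Q=-\chi_Q(b_k\cdot\nabla v_k+F_k).$$
By (\ref{comm}), (\ref{Holder}) and (\ref{ubound}),
\begin{equation}\label{forcing}
\begin{gathered}
\Big(\sum_Q\|g_1^Q\|^2_{L^1L^2}\Big)^{1/2}\lesssim h_k,\qquad\Big(\sum_Q\|g_2^Q\|^2_{L^2L^2}\Big)^{1/2}\lesssim\jk e_k,\\
\Big(\sum_Q\|g_3^Q\|^2_{L^{32/23}L^{32/19}}\Big)^{1/2}\lesssim m(k\mu x_k+y_k).
\end{gathered}
\end{equation}
The transport term carries a factor $k$, and Lemma \ref{short} is designed to remove it. We apply that lemma to each $\chi_Qv_k$, $k\geq1$, and sum the squares:
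$$x_k\lesssim e_k+h_k+\mu x_k+y_k.$$
Now insert (\ref{ek}), multiply by $k^4$ and sum. By (\ref{hk}), (\ref{yk}) and the Cauchy-Schwarz inequality,
$$\sum_{k\geq1}k^4(e_k+x_k)\lesssim D+\mu^{1/2}\sum_{k\geq1}k^4x_k.$$
For large $M$ the last term is absorbed. For $k<1$ we use (\ref{ek}) directly. Altogether,
\begin{equation}\label{closed}
\sum_{k\geq1}k^4(e_k+x_k)\lesssim D,\qquad\sum_{k\geq1}k^4y_k\lesssim\mu D,\qquad\sum_{k<1}e_k^2\lesssim D^2.
\end{equation}

\medskip
{\bf Step 4. Improvement of (\ref{boot}).} Apply (\ref{Str}) to $\chi_Qv_k$ with $(\tilde q,\tilde r)=(32/3,32/13)$, $g=g_1^Q+g_2^Q$ and $\tilde g=g_3^Q$. Note that $\tilde q'=32/29<32/23$. By (\ref{forcing}), (\ref{hk}) and (\ref{closed}), for all $k$ and for $\frac1q+\frac1r=\frac12$, $q>2$,
$$\|v_k\|_{\ell^2_{\rho_k}L^qL^r}\lesssim\Big(\frac{k^3}M\Big)^{1/q}\jk^2(e_k+h_k+x_k+y_k)\lesssim\Big(\frac{k^3}M\Big)^{1/q}\jk^{-2}D.$$
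We take $(q,r)=(4,4)$ and $(q,r)=(16/5,16/3)$, and use H\"older's inequality in time and (\ref{down}). This gives
\begin{align*}
\|v\|_W&\lesssim M^{-1/4}D\sum_kk^{3/4}\jk^{-2}\lesssim M^{-\eta/4}\mu M^{1/4},\\
\|v\|_Z+\|\nabla v\|_Z&\lesssim M^{-5/16}D\sum_kk^{15/16}\jk^{-1}\lesssim M^{-\eta/4}\mu m^2.
\end{align*}
For large $M$ this improves (\ref{boot}) by a factor $1/2$. Thus (\ref{closed}) holds on the whole interval, and (\ref{step1}) follows from it.

\medskip
{\bf Step 5. The final time.} Let $\tau=L$. By (\ref{hk}) and (\ref{closed}),
$$\sum_k\jk^4r_k\lesssim\mu^{1/2}D+M^{-\eta/4}D\sum_k\min(k^{1/8},k^{-1/2})\lesssim M^{-\eta/4}D.$$
By (\ref{global}), $\|v_k(L)\|_2\leq e^{-Lk^2/4}d_k+r_k$. Since $L^{1/2}$ is dyadic,
$$\|L^{1/2}v(L,L^{1/2}\,\cdot)\|_B=L^{-1/4}\Big(\|v(L)\|_2+\sum_{k\geq L^{-1/2}}(L^{1/2}k)^4\|v_k(L)\|_2\Big).$$
The sum $\sum_k(L^{1/2}k)^4e^{-Lk^2/4}$ does not depend on $L$. So the last expression is at most
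$$\big(C_0L^{-1/4}+C_LM^{-\eta/4}\big)D,$$
where $C_0$ is an absolute constant. We choose $L$ so that $C_0L^{-1/4}\leq1/2$, and then $M_0$ large. This proves (\ref{step2}). $\Box$

\subsection{Proof of Theorem \ref{Growth}}

We may assume that $\Omega=1$. After enlarging $\gamma$ we may also assume that $\gamma(t)t^\theta\geq1$ for $t\geq1$. Choose a real solenoidal field $\psi\neq0$ whose Fourier transform is smooth and compactly supported in $\{1<|\xi|<2,\ \xi_3\neq0,\ \xi_h\neq0\}$. For $T\geq1$ put
$$\psi_T=e^{-\Delta}U(-T)\psi,\qquad f_T(x)=\psi_T(x/\sqrt T).$$
Then $\cG(T)f_T=\psi(\cdot/\sqrt T)$, so $\|\cG(T)f_T\|_\infty=\|\psi\|_\infty$.

By (\ref{hess}), the Hessian of $\omega$ is invertible on the spectrum of $\psi$. Stationary phase gives $\|\psi_T\|_\infty\lesssim T^{-3/2}$. Since $\|\psi_T\|_2\lesssim1$, we get $\|\psi_T\|_p\lesssim T^{3/p-3/2}$. The spectrum of $f_T$ lies where $|\xi|\sim T^{-1/2}$, and hence
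$$\|f_T\|_p\lesssim T^{-\frac32(1-\frac3p)},\qquad\|f_T\|_{\dot B^{3/p-1}_{p,q}}\lesssim T^{-(1-\frac3p)}.$$
In both cases, therefore, $\|\cG(T)\|_{\mathcal E\to L^\infty}\gtrsim T^\theta$.

So the bounded operators $\gamma(n)^{-1}n^{-\theta}\cG(n):\mathcal E\to L^\infty$, $n\in\mathbb N$, have unbounded norms. By the Banach-Steinhaus theorem,
$$\sup_n\gamma(n)^{-1}n^{-\theta}\|\cG(n)u_0\|_\infty=\infty$$
for all $u_0$ in a dense $G_\delta$ subset of $\mathcal E$. If moreover $u_0\in\mathcal O$, then by (\ref{close}) the same is true with $u(n)$ in place of $\cG(n)u_0$. $\Box$

\subsection{Main estimates}\label{estimates}

The first lemma is a Strichartz estimate which gains a full derivative on the forcing term $g_3$.

\begin{Lemma}\label{short}
Let $k\geq1$, $M>0$, $m=M^{3/32}$, and let $I$ be a compact interval. Put $Y=L^{32/9}L^{32/13}$ and $Y'=L^{32/23}L^{32/19}$. If $f\in C(I;L^2)$ has spectrum in $\cC_k$ and $f_t+M\cR f=g_1+g_2+g_3$, then
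$$m\|f\|_Y\lesssim\|f\|_{L^\infty L^2}+k\|f\|_{L^2L^2}+\|g_1\|_{L^1L^2}+\frac1k\|g_2\|_{L^2L^2}+\frac1{km}\|g_3\|_{Y'}.$$
\end{Lemma}

\begin{Proof}{}
We may assume that the right-hand side equals one. Put $\kappa=m^{-1}k^{-9/32}$. Then
\begin{equation}\label{total}
(\kappa\|g_3\|_{Y'})^{32/23}\leq(\kappa km)^{32/23}=k.
\end{equation}
The left-hand side of (\ref{total}) is an additive function of the time interval. Cut $I$ into intervals of length $k^{-3}$, the last one possibly shorter. Then add at most $k$ further points of division, so that $\kappa\|g_3\|_{Y'(I_i)}\leq1$ on each of the resulting intervals $I_i$. All but $O(k)$ of them have length exactly $k^{-3}$.

Let $t_i$ be a point where $\|f(t)\|_2$ attains its minimum over the closure of $I_i$. We apply (\ref{Str}) on $I_i$ with $q=\tilde q=32/3$. H\"older's inequality in time contributes a factor $|I_i|^{3/16}$ for $f$ and another one for $g_3$. Since $(k^3/M)^{3/32}(k^{-3})^{3/16}=\kappa$, we obtain $\|f\|_{Y(I_i)}\lesssim\kappa A_i$, where
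$$A_i=\|f(t_i)\|_2+\|g_1\|_{L^1(I_i;L^2)}+k^{-3/2}\|g_2\|_{L^2(I_i;L^2)}+\kappa\|g_3\|_{Y'(I_i)}.$$
Each of these four terms is at most one. Separating the intervals of full length from the others, we get
$$\sum_i\|f(t_i)\|_2^2\lesssim k^3\|f\|^2_{L^2L^2}+k\|f\|^2_{L^\infty L^2}\lesssim k.$$
The sum over $i$ of the second terms is at most one, and so is the sum of the squares of the third terms. The fourth terms are controlled by (\ref{total}). It follows that $\sum_iA_i^{32/9}\lesssim k$, and therefore $\|f\|_Y\lesssim\kappa k^{9/32}=m^{-1}$.
\end{Proof}

We turn to inertial waves with data in $L^p$. From now on $I=[1,L]$, and constants may depend on $L$.

\begin{Lemma}\label{waves}
Let $(a,r)$ be $(8/3,4)$ or $(16/7,16/3)$, and let $M\geq2$. If $f\in L^p$ has spectrum in $\cC_1$, then
\begin{align}
\|U(Mt)f\|_{\ell^p_ML^aL^r}&\lesssim M^{3/2-3/p-1/a}\log M\,\|f\|_p,\label{w1}\\
\|U(Mt)f\|_{L^\infty L^\infty}&\lesssim M^{3/2-3/p}\|f\|_p.\label{w2}
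\end{align}
\end{Lemma}

\begin{Proof}{}
On functions with spectrum in $\cC_1$, the operators $\Pi_\pm(D)$ are convolutions with integrable kernels. So it is enough to consider $S_t=e^{\pm iMt\omega(D)}\psi_0(D)$, where $\psi_0\in C_c^\infty(\R^3\setminus\{0\})$ equals one on $\cC_1$.

{\it Localization.} Let $T_t=e^{i\Lambda t\phi(D)}\psi(D)$, where $\Lambda\geq1$, $\psi\in C_c^\infty$, and $\phi$ is real and smooth near the support of $\psi$. Suppose that $\|T_tg\|_{L^aL^r}\leq A\|g\|_b$ for some exponents $a,r,b\in[1,\infty]$ and some $A\gtrsim\Lambda^{-1}$. We claim that for $q\geq b$
\begin{equation}\label{loc}
\|T_tg\|_{\ell^q_\Lambda L^aL^r}\lesssim A\Lambda^{3/b-3/q}\|g\|_q.
\end{equation}
Indeed, integration by parts shows that the kernel of $T_t$ is $O(|x|^{-10})$ for $|x|\geq C\Lambda$ and $t\in I$. Let $Q_j$, $j\in\mathbb Z^3$, be the cubes of side $\Lambda$, and let $Q_j^*$ be a sufficiently large fixed dilate of $Q_j$. Splitting $g$ into its parts inside and outside $Q_j^*$, and using H\"older's inequality, we get
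$$\|T_tg\|_{L^a(I;L^r(Q_j))}\lesssim A\Lambda^{3/b-3/q}\|g\|_{L^q(Q_j^*)}+\Lambda^{-4}\sum_{j'}\frac{\|g\|_{L^q(Q_{j'})}}{(1+|j-j'|)^{10}}.$$
Taking the $\ell^q$ norm in $j$ proves (\ref{loc}). Its constant depends only on the size of the support of $\psi$ and on bounds for finitely many derivatives of $\phi$ and $\psi$.

By Bernstein's inequality $\|S_tg\|_{L^\infty L^\infty}\lesssim\|g\|_2$. So (\ref{loc}) with $b=2$ and $q=p$ gives (\ref{w2}).

{\it Nondegenerate phases.} Both pairs $(a,r)$ of the lemma satisfy
\begin{equation}\label{pairs}
2<a<3<r,\qquad\frac2a+\frac3r\leq\frac32,\qquad\frac3a+\frac1r\leq\frac32.
\end{equation}
Suppose that $|\det\nabla^2\phi|\gtrsim1$ on the support of $\psi$, or that $\Lambda\leq2$. For $t,s\in I$ the kernel of $T_tT_s^*$ is then $O((1+\Lambda|t-s|)^{-3/2})$. This follows from stationary phase in the first case and is trivial in the second. Interpolating with the $L^2$ bound and using (\ref{pairs}), we get
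$$\|T_tT_s^*\|_{L^{r'}\to L^r}\lesssim(1+\Lambda|t-s|)^{-3/2+3/r}\leq(\Lambda|t-s|)^{-2/a}.$$
The Hardy-Littlewood-Sobolev inequality and the $TT^*$ argument give $\|T_tg\|_{L^aL^r}\lesssim\Lambda^{-1/a}\|g\|_2$. By (\ref{Mink}), and by (\ref{loc}) with $b=2$ and $q=a$, it follows that
\begin{equation}\label{nondeg}
\|T_tg\|_{L^aL^r}\lesssim\Lambda^{3/2-4/a}\|g\|_a.
\end{equation}

{\it Decomposition.} By (\ref{hess}), the phase $\omega$ degenerates where $\xi_3=0$ or $\xi_h=0$. A dyadic partition of unity splits $\psi_0$ into $O(\log M)$ pieces, indexed by dyadic numbers $1\leq V\leq M$. They are supported in regions of two types:
$$\textrm{(i)}\quad|\xi_3|\sim V^{-1},\ |\xi_h|\sim1;\qquad\qquad\textrm{(ii)}\quad|\xi_h|\sim V^{-1/2},\ \pm\xi_3\sim1.$$
For the largest $V$, which exceeds $M/2$, the first relation $\sim$ of each type is replaced by $\lesssim$. We introduce new variables $\zeta$ and phases $\phi$ by
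\begin{align*}
\textrm{(i)}\quad&\xi=(\zeta_h,\zeta_3/V),&&\phi(\zeta)=V\omega(\xi),\\
\textrm{(ii)}\quad&\xi=(V^{-1/2}\zeta_h,\zeta_3),&&\phi(\zeta)=V(\omega(\xi)-\mathrm{sgn}\,\xi_3).
\end{align*}
In the variables $\zeta$ the cutoffs are supported in a fixed ball. All derivatives of the cutoffs and of $\phi$ are bounded on their supports, uniformly in $V$. In both cases
$$\det\nabla_\zeta^2\phi=V|\xi_h|^2\xi_3|\xi|^{-9},$$
and the modulus of this is bounded below, except for the largest $V$.

Thus, up to a factor of modulus one, each piece of $S_t$ becomes an operator of the kind considered in (\ref{nondeg}), with $\Lambda=M/V$ and with uniform constants. The dual change of the variable $x$ multiplies volumes by $V$. So, by (\ref{pairs}), the norm of each piece from $L^a$ to $L^aL^r$ is at most a constant times
$$V^{1/r-1/a}(M/V)^{3/2-4/a}=M^{3/2-4/a}V^{3/a+1/r-3/2}\leq M^{3/2-4/a}.$$
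Summing the pieces gives $\|S_tg\|_{L^aL^r}\lesssim M^{3/2-4/a}\log M\,\|g\|_a$. One more application of (\ref{loc}), now with $\Lambda=M$, $b=a$ and $q=p$, proves (\ref{w1}).
\end{Proof}

\begin{Lemma}\label{linear}
Let $M\geq2$, $\|u_0\|_{\cB^{p,\sigma}_M}\leq1$ and $z(t)=e^{t\Delta}U(Mt)u_0$. Then on $[1,L]$
$$\sum_k\jk^6\|z_k\|_W\lesssim M^{1/4-2\eta}\log M,\qquad\sum_k\jk^6\|z_k\|_Z\lesssim M^{3/16-2\eta}\log M,$$
and $\|z\|_{L^\infty L^\infty}\lesssim M^{1/2+\theta}$.
\end{Lemma}

\begin{Proof}{}
For $t\in[1,L]$, the operator $e^{t\Delta}$ acts on functions with spectrum in $\cC_k$ as a convolution with a kernel bounded by $Ce^{-ck^2}k^3(1+k|x|)^{-4}$. This bound does not depend on $t$. The group $U$ commutes with dilations, and
$$\|\Delta_ku_0\|_p\lesssim M^\sigma k^{1-3/p}(1+k^{-2\sigma}).$$
Since $\frac32-\frac3p+\sigma=\frac12+\theta$, a rescaling of (\ref{w1}) gives
\begin{equation}\label{zk}
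\|z_k\|_{\ell^p_{M/k}L^aL^r}\lesssim e^{-ck^2}k^{1-3/r}(1+k^{-2\sigma})M^{1/2+\theta-1/a}\log M.
\end{equation}
As $p<4$, we may replace $\ell^p$ by $\ell^4$ when $(a,r)=(8/3,4)$, and by $\ell^\infty$ when $(a,r)=(16/7,16/3)$.

We next pass to cubes of side $M$. For $k\leq1$ this costs nothing, by (\ref{down}). For $k>1$ it costs at most $k^3$, by (\ref{up}). The sum over large $k$ converges because of the Gaussian factor. The sum over small $k$ converges because $1-\frac3r-2\sigma\geq\frac14-2\sigma>0$. Finally,
$$\tfrac12+\theta-\tfrac38=\tfrac14-2\eta,\qquad\tfrac12+\theta-\tfrac7{16}=\tfrac3{16}-2\eta.$$
This proves the first two estimates. In the same way (\ref{w2}) gives
$$\|z_k\|_{L^\infty L^\infty}\lesssim e^{-ck^2}k(1+k^{-2\sigma})M^{1/2+\theta},$$
and the last estimate follows by summation.
\end{Proof}

\end{document}
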